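\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\let\<\langle
\let\>\rangle
\def\Var{\mathrm{Var}}
\def\Pois{\mathrm{Pois}}
\def\GD{\mathrm{GD}}
\def\SGD{\mathrm{SGD}}
\def\Com{\mathrm{Com}}
\def\Nov{\mathrm{Nov}}
\def\Der{\mathrm{Der}}
\def\id{\mathrm{id}}
\def\cyc{\mathrm{cyc}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Derived identities]{Symmetric braces, free Novikov algebras,
and a short proof of the theorem on derived identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov, Sartayev, and Orazgaliev described the multilinear identities
of the operations $d(a)b$, $ad(b)$, and $ab$ on the differential algebras
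of a given variety in terms of the Manin white product.
We give a short self-contained proof of their theorem over an arbitrary field.
The main observation is that the symmetric braces of a Novikov algebra
commute under composition. It yields the free Novikov algebra and the free
dual Gelfand--Dorfman algebra in one argument, with no ordering of monomials.
We also give a short proof of the weight criterion for the free special
Gelfand--Dorfman algebra.
\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras and Gelfand--Dorfman algebras originate in the theory of
Hamiltonian operators \cite{GD}. They reappeared in the study of Poisson
brackets of hydrodynamic type \cite{BN} and of Lie conformal algebras \cite{Xu}.
Write $(a,b,c)=(a\circ b)\circ c-a\circ(b\circ c)$ for the associator of a
bilinear product~$\circ$. The variety $\Nov$ of {\em Novikov algebras} is
defined by
\begin{gather}
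 (a,b,c)=(b,a,c), \label{eq:LS}\\
 (a\circ b)\circ c=(a\circ c)\circ b. \label{eq:RC}
\end{gather}
An algebra in the variety $\GD$ of {\em Gelfand--Dorfman algebras} has a
Novikov product and a Lie bracket related by
\begin{equation}\label{eq:GD}
 w\circ[u,v]=[w\circ u,v]-[w\circ v,u]+[w,u]\circ v+[v,w]\circ u .
\end{equation}
For instance, the product $a\circ b=ad(b)$ turns an associative commutative
algebra with a derivation $d$ into a Novikov algebra, and a Poisson algebra
with a derivation into a GD-algebra.

The same construction makes sense in general.
Throughout, the base field $\Bbbk$ is arbitrary and algebras need not have a unit.
Let $\Var$ be a {\em multilinear variety}, that is, a variety of algebras with
one or several bilinear products defined by multilinear identities.
We use one symbol for such a variety and its operad.
Given $A\in\Var$ and a derivation $d$ of $A$, associate with each product $ab$
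of $A$ the operations
\[
 a\prec b=ad(b),\qquad a\succ b=d(a)b .
\]
The space $A$ with these operations is denoted $A^{(d)}$, or $A^{(d*)}$ if the
original products are kept too. The identities common to all $A^{(d)}$
(to all $A^{(d*)}$) are the {\em derived} ({\em generalized derived})
{\em identities} of $\Var$. The multilinear ones define an operad
$D\Var$ (respectively, $D^*\Var$).

The {\em Manin white product} $\mathcal P\circ\mathcal Q$ of binary operads is
the sub-operad generated by $\mathcal P(2)\otimes\mathcal Q(2)$ in the operad
$\mathcal P\otimes\mathcal Q=(\mathcal P(n)\otimes\mathcal Q(n))_{n\ge1}$.
The Koszul dual of a quadratic operad $\mathcal P$ is denoted
$\mathcal P^!$ \cite{GK}. Our aim is to prove the following result of
Kolesnikov, Sartayev, and Orazgaliev.

\begin{theorem}[{\cite[Section 3]{KSO}}]\label{thm:main}
For every multilinear variety $\Var$,
\[
 D\Var=\Var\circ\Nov,\qquad D^*\Var=\Var\circ\GD^! .
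\]
That is, with generators identified as in \eqref{eq:pi} below, a multilinear
polynomial is a derived (generalized derived) identity of $\Var$ if and only if
it vanishes on all algebras over $\Var\circ\Nov$ (over $\Var\circ\GD^!$).
\end{theorem}

In characteristic zero all identities follow from multilinear ones, so the
theorem also determines the varieties generated by the algebras $A^{(d)}$ and
$A^{(d*)}$.

The difficulty lies in the case of the variety $\Com$ of associative
commutative algebras, where one has to embed the free Novikov algebra and the
free $\GD^!$-algebra into the algebra of differential polynomials.
The first embedding is a theorem of Dzhumadil'daev and L\"ofwall \cite{DL},
who rewrite Novikov monomials to an ordered normal form and then prove that the
normal forms are independent. See \cite{WGZ} for a recent extension of that
method, and \cite{SK} for another approach in the noncommutative setting.
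The second embedding is deduced from the first in \cite{KSO}, through an
auxiliary variety with two commutative products and further normal forms;
the unital case had been treated in \cite{BCZ}.
The passage to an arbitrary $\Var$ is made in \cite{KSO} with locally nilpotent
derivations and divided powers. For $D\Var$, a direct passage was indicated in
\cite[Remark 3.3]{KMS} and carried out in \cite[Section 3]{KS}.
This is the shortest earlier proof of the first equality known to us, and it
again takes the theorem of \cite{DL} as an input.

We prove both embeddings at once, directly from the defining identities.
The argument uses symmetric braces \cite{LM,OG}, whose iterates are the
rooted trees that span a free left-symmetric algebra \cite{CL,DL}.
It is known that each tree is mapped to a single differential monomial
\cite{BD,Foissy}. What we add is a direct reason why two trees with the same
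monomial are already equal in the Novikov algebra: the braces lie in a
commutative semigroup of symmetric operations
(Lemmas \ref{lem:semigroup} and~\ref{lem:braces}).
The second product of a $\GD^!$-algebra is just one more element of this semigroup.

Let $\Var\<X\>$ denote the free $\Var$-algebra on a set $X$, and let
$d^\omega X$ be the set of symbols $d^s(x)$, $x\in X$, $s\ge0$, with $d^0(x)=x$.
The {\em weight} of a monomial in $\Com\<d^\omega X\>$ is given by
$\wt(d^s(x))=s-1$ and $\wt(uv)=\wt(u)+\wt(v)$. We recall a standard fact.

\begin{lemma}\label{lem:free}
The shift $d^s(x)\mapsto d^{s+1}(x)$ extends to a derivation $d$ of
$\Var\<d^\omega X\>$, which makes it the free differential $\Var$-algebra on~$X$.
\end{lemma}

\begin{proof}
The shift extends to a derivation of the absolutely free algebra on $d^\omega X$.
This derivation preserves the ideal of identities of $\Var$, since
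\begin{equation}\label{eq:Leibniz}
 d(g(a_1,\dots,a_n))=\sum_{i=1}^n g(a_1,\dots,d(a_i),\dots,a_n)
\end{equation}
for every multilinear $g$. A map $x\mapsto a_x$ from $X$ to a differential
$\Var$-algebra has the unique differential extension $d^s(x)\mapsto d^s(a_x)$.
\end{proof}

In Section~\ref{sec:dual} we find the identities of $\GD^!$ by hand and prove
the two embeddings. Section~\ref{sec:derived} deduces Theorem~\ref{thm:main},
following the idea of \cite{KMS,KS}.
Section~\ref{sec:special}, which is independent of these two sections, gives a
short proof of the other structural theorem of \cite{KSO}, the description of
the free special GD-algebra. No result of the papers discussed above is used
in the proofs.

\section{Free Novikov and dual GD-algebras}\label{sec:dual}

The following presentation was obtained in \cite{KSO} by a matrix computation,
in terms of the opposite product $a\star b=b\circ a$.

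\begin{proposition}\label{prop:dual}
A $\GD^!$-algebra is a space with an associative commutative product $*$ and a
Novikov product $\circ$ such that
\begin{gather}
 (a*b)\circ c=(a\circ c)*b, \label{eq:mix1}\\
 c\circ(a*b)=(c\circ a)*b+a*(c\circ b). \label{eq:mix2}
\end{gather}
\end{proposition}

\begin{proof}
The operad $\GD^!$ is generated by the sign-twisted dual of $\GD(2)$.
Denote the basis dual to $[u,v]$, $u\circ v$, $v\circ u$ by
$a*b=b*a$, $b\circ a$, $-a\circ b$, and put
\[
 [u\otimes a,v\otimes b]
 =[u,v]\otimes(a*b)+(u\circ v)\otimes(b\circ a)-(v\circ u)\otimes(a\circ b).
\]
Let $J=\sum_{\cyc}[[u\otimes a,v\otimes b],w\otimes c]$, where the pairs
$(u,a)$, $(v,b)$, $(w,c)$ are permuted cyclically. The left and right tensor
factors of $J$ run through dual bases for the pairing that defines Koszul
duality \cite{GK}. Hence the relations of $\GD^!$, that is, the annihilator of
the relations of $\GD$, are spanned by the right factors of $J$ once the left
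factors are written in a basis of $\GD(3)$.
We may treat separately the parts $J_0,J_1,J_2$ of $J$ whose left factors
contain $0,1,2$ symbols~$\circ$.

In $J_0=\sum_{\cyc}[[u,v],w]\otimes(a*b)*c$, the only relation among the three
left factors is that their sum is zero. So the three right factors are to be
equal, which is the associativity of~$*$.

Relation \eqref{eq:GD} eliminates the three monomials of type $w\circ[u,v]$
from $J_1$ and leaves the other nine independent. This gives
\begin{align*}
 J_1=\sum_{\cyc}\Big(
 &([u,v]\circ w)\otimes\big(c\circ(a*b)-(c*b)\circ a-(c*a)\circ b\big)\\
 &+[u\circ v,w]\otimes\big((b\circ a)*c-(b*c)\circ a\big)\\
 &-[v\circ u,w]\otimes\big((a\circ b)*c-(a*c)\circ b\big)\Big).
\end{align*}
The vanishing of the right factors is equivalent to \eqref{eq:mix1} and
\eqref{eq:mix2}.

Finally, with $\sum_{\mathrm{alt}}$ denoting the alternating sum over all
permutations of the three pairs,
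\begin{align*}
 J_2&=\sum_{\mathrm{alt}}\Big(((u\circ v)\circ w)\otimes(c\circ(b\circ a))
        -(u\circ(v\circ w))\otimes((c\circ b)\circ a)\Big)\\
    &=\sum_{\mathrm{alt}}\Big((u,v,w)\otimes((c\circ b)\circ a)
        -((u\circ v)\circ w)\otimes(c,b,a)\Big).
\end{align*}
The twelve left factors in the last sum are independent in the absolutely free
algebra, and \eqref{eq:LS}, \eqref{eq:RC} identify them in pairs.
Collecting the pairs gives $(c\circ b)\circ a=(c\circ a)\circ b$ and
$(c,b,a)=(b,c,a)$, the Novikov identities.
\end{proof}

For the rest of the section, $A$ is either $\GD^!\<X\>$ or $\Nov\<X\>$.
In the second case everything that involves the product $*$ is to be omitted.

Let $\mathcal R\subseteq\End(A)$ be the algebra generated by the operators
$a\mapsto a\circ b$ and $a\mapsto a*b$, $b\in A$. It is {\em commutative},
by \eqref{eq:RC}, \eqref{eq:mix1}, and the associativity and commutativity of~$*$.

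\begin{definition}
A multilinear operation $F\colon A^k\to A$, $k\ge1$, is {\em admissible} if it is
symmetric and the operator $a\mapsto F(a,b_2,\dots,b_k)$ belongs to $\mathcal R$
for all $b_2,\dots,b_k\in A$.
\end{definition}

For example, $\mu(a,b)=a*b$ is admissible. Let $FG$ denote the operation
obtained by substituting $G$ into the first argument of~$F$.

\begin{lemma}\label{lem:semigroup}
Admissible operations form a commutative semigroup under the product $FG$.
\end{lemma}

\begin{proof}
Associativity is clear. Let $F$ and $G$ be admissible, and let $\mathbf u$,
$\mathbf v$ be tuples of the appropriate lengths. Since $\mathcal R$ is commutative,
\[
 F(G(a,\mathbf u),\mathbf v)=G(F(a,\mathbf v),\mathbf u),
\]
and as a function of $a$ this is an operator from $\mathcal R$.
The left side is unchanged when $a$ is transposed with an entry of $\mathbf u$,
and the right side when $a$ is transposed with an entry of $\mathbf v$.
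These transpositions generate all permutations of the arguments.
Thus $FG$ is admissible, and the displayed equality says that $FG=GF$.
\end{proof}

For a $k$-linear operation $F$ on $A$, $k\ge0$, define a $(k+1)$-linear one by
\begin{equation}\label{eq:partial}
 (\partial F)(a,b_1,\dots,b_k)
 =a\circ F(b_1,\dots,b_k)-\sum_{i=1}^k F(b_1,\dots,a\circ b_i,\dots,b_k).
\end{equation}
Identity \eqref{eq:mix2} says that $\partial\mu=0$.
Regarding $y\in A$ as an operation with no arguments, we obtain the
{\em symmetric braces} $\partial^ky$. The first two are
$(\partial y)(a)=a\circ y$ and $(\partial^2y)(a,b)=-(a,b,y)$.

\begin{lemma}\label{lem:braces}
The operation $\partial^ky$ is admissible for all $y\in A$ and $k\ge1$.
\end{lemma}

\begin{proof}
This is clear for $k=1$. Suppose that $F=\partial^ky$ is admissible.
Every summand on the right of \eqref{eq:partial}, as a function of $a$, belongs
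to $\mathcal R$, and the whole expression is symmetric in $b_1,\dots,b_k$.
It remains to show that $\partial F$ is symmetric in its first two arguments.

For any operation $G$, put $\nabla_aG=(\partial G)(a,\dots)$.
By \eqref{eq:partial}, $\nabla_a$ is the action of the operator
$L_a\colon b\mapsto a\circ b$ in the natural representation of the Lie algebra
$\mathfrak{gl}(A)$ on multilinear operations.
Identity \eqref{eq:LS} reads $[L_a,L_b]=L_{a\circ b}-L_{b\circ a}$, so
$[\nabla_a,\nabla_b]=\nabla_{a\circ b}-\nabla_{b\circ a}$. Therefore
\[
 (\partial^2G)(a,b,\dots)=\nabla_a\nabla_bG-\nabla_{a\circ b}G
\]
is symmetric in $a$ and $b$. Now take $G=\partial^{k-1}y$.
\end{proof}

On $\Com\<d^\omega X\>$, the products $a*b=ab$ and $a\circ b=ad(b)$ satisfy
\eqref{eq:RC}, \eqref{eq:mix1}, \eqref{eq:mix2}, and also \eqref{eq:LS}, because
$(a,b,c)=-abd^2(c)$. So the identity map of $X$ extends to a homomorphism
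\[
 \psi\colon A\to\Com\<d^\omega X\>.
\]

\begin{theorem}[\cite{DL,KSO}]\label{thm:embedding}
The map $\psi$ is injective. Its image is spanned by the monomials of weight
$\le-1$ if $A=\GD^!\<X\>$, and by those of weight $-1$ if $A=\Nov\<X\>$.
\end{theorem}

\begin{proof}
Call an element of $A$ a {\em term} if it is built from elements of $X$ by means
of the operations $\mu$ and $\partial^ky$, where $y\in X$, $k\ge1$.

Terms span $A$. Indeed, their span $T$ contains $X$ and is closed under~$*$.
For terms $a$ and $b$ we show that $a\circ b\in T$ by induction on the
construction of~$b$. If $b\in X$ then $a\circ b=(\partial b)(a)$.
If $b=F(b_1,\dots,b_k)$ then
\[
 a\circ b=(\partial F)(a,b_1,\dots,b_k)
          +\sum_{i=1}^kF(b_1,\dots,a\circ b_i,\dots,b_k).
\]
The first summand is a term, or zero when $F=\mu$, and the others lie in $T$ by
induction. Hence $T=A$.

By Lemma~\ref{lem:braces}, all operations in a term are admissible.
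By symmetry, a substitution into any argument of an admissible operation may be
made in the first one. So Lemma~\ref{lem:semigroup} lets us absorb the inner
operations of a term into the outer one, one at a time. The terms are therefore
exactly the elements
\[
 e=\big((\partial^{k_1}y_1)\cdots(\partial^{k_m}y_m)\,\mu^j\big)(x_0,\dots,x_r),
 \qquad r=j+\sum_{i=1}^m(k_i-1),
\]
where $m,j\ge0$, $k_i\ge1$, all $x_i,y_i$ lie in $X$, and the empty product is
the identity map. By the same lemma, $e$ depends neither on the order of the
pairs $(k_i,y_i)$ nor on the order of $x_0,\dots,x_r$.

Induction on $k$, using \eqref{eq:partial} and the Leibniz rule, gives
\[
 \psi\big((\partial^ky)(b_1,\dots,b_k)\big)=d^k(y)\psi(b_1)\cdots\psi(b_k).
\]
Consequently
\[
 \psi(e)=d^{k_1}(y_1)\cdots d^{k_m}(y_m)\,x_0\cdots x_r .
\]
This is a monomial of weight $-1-j$, and every monomial of that weight arises in
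this way. The monomial determines $j$ and, up to order, the pairs $(k_i,y_i)$ and
the letters $x_i$. Hence it determines~$e$.
Thus $\psi$ maps a spanning set of $A$ bijectively onto the linearly independent
set of monomials of weight $\le-1$ (of weight $-1$ in the Novikov case, where $j=0$).
\end{proof}

\begin{example}
The monomial $xy\,d^2(z)d(t)$ is the image of the terms
$(\partial t)((\partial^2z)(x,y))$, $(\partial^2z)((\partial t)(x),y)$, and
$(\partial^2z)(x,(\partial t)(y))$. Their equality is the familiar identity
\[
 (x,y,z)\circ t=(x\circ t,y,z)=(x,y\circ t,z)
\]
of Novikov algebras.
\end{example}

\section{Derived identities}\label{sec:derived}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat $D^*\Var$. For $D\Var$, omit the original products from the language
and replace $\GD^!$ with $\Nov$.

Let $X=\{x_1,x_2,\dots\}$, and let $\mathcal M$ be the free operad on the
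operations of the algebras $A^{(d*)}$. Thus $\mathcal M(n)$ consists of the
multilinear polynomials in $x_1,\dots,x_n$ in these operations.
Define a morphism $\pi\colon\mathcal M\to\Var\otimes\GD^!$ by setting, for each
product $x_1x_2$ of $\Var$,
\begin{equation}\label{eq:pi}
\begin{aligned}
 \pi(x_1\prec x_2)&=x_1x_2\otimes(x_1\circ x_2),\\
 \pi(x_1\succ x_2)&=x_1x_2\otimes(x_2\circ x_1),\\
 \pi(x_1x_2)&=x_1x_2\otimes(x_1*x_2).
\end{aligned}
\end{equation}
These elements generate the $S_2$-module $\Var(2)\otimes\GD^!(2)$, so the image
of $\pi$ is $\Var\circ\GD^!$.
For $f\in\mathcal M(n)$, let $\varepsilon(f)$ be the value $f(x_1,\dots,x_n)$ in
$\Var\<d^\omega X\>^{(d*)}$. By Lemma~\ref{lem:free}, $f$ is a generalized
derived identity if and only if $\varepsilon(f)=0$.
So we have to prove that $\Ker\varepsilon=\Ker\pi$.

Let $C(n)\subset\Com\<d^\omega X\>$ be the span of the monomials
$d^{s_1}(x_1)\cdots d^{s_n}(x_n)$, $s_i\ge0$. Consider the linear map
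\[
\begin{gathered}
 \iota\colon\Var(n)\otimes C(n)\to\Var\<d^\omega X\>,\\
 g\otimes d^{s_1}(x_1)\cdots d^{s_n}(x_n)\mapsto g(d^{s_1}(x_1),\dots,d^{s_n}(x_n)).
\end{gathered}
\]
It is injective, because $\Var\<d^\omega X\>$ is graded by multidegree in the
letters of $d^\omega X$, and different tuples $(s_1,\dots,s_n)$ give different
homogeneous components, each a copy of $\Var(n)$.

We use $\pi$, $\varepsilon$, $\iota$ in the same way for any finite set of
variables. By \eqref{eq:Leibniz} and the definition of $\iota$,
\[
 \iota(g\otimes d(p))=d(\iota(g\otimes p)),\qquad
 \iota(gh\otimes pq)=\iota(g\otimes p)\,\iota(h\otimes q),
\]
where $g\otimes p$ and $h\otimes q$ involve disjoint sets of variables.
So $\iota$ sends $gh\otimes pd(q)$, $gh\otimes d(p)q$, and $gh\otimes pq$ to
$a\prec b$, $a\succ b$, and $ab$, where $a=\iota(g\otimes p)$ and
$b=\iota(h\otimes q)$. Comparing this with \eqref{eq:pi}, we obtain by induction
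on the degree of a monomial
\[
 \varepsilon=\iota\,(\id\otimes\psi)\,\pi .
\]
The map $\id\otimes\psi$ is injective by Theorem~\ref{thm:embedding}, and so
is~$\iota$. Hence $\Ker\varepsilon=\Ker\pi$.
\end{proof}

\section{Free special GD-algebras}\label{sec:special}

Let $\SGD$ be the variety generated by the GD-algebras obtained from
differential Poisson algebras via $a\circ b=ad(b)$ and $[a,b]=\{a,b\}$.
By Lemma~\ref{lem:free}, $P=\Pois\<d^\omega X\>$ is the free differential Poisson
algebra. Hence $S=\SGD\<X\>$ is the subalgebra of $P$ generated by $X$ under
these two operations. Extend the weight to a grading of $P$ by the rule
$\wt(\{u,v\})=\wt(u)+\wt(v)+1$.

The description of $S$ by weight is proved in \cite{KSO} with the help of
Lyndon--Shirshov words and the theorem of \cite{DL}; see \cite{GS} for a monomial
basis. We use instead the subspaces
\[
 P_0=S,\qquad
 P_k=\{p\in P\mid pa_1\cdots a_k\in S\text{ for all }a_1,\dots,a_k\in S\},
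 \quad k\ge1.
\]

\begin{lemma}\label{lem:shift}
If $\delta$ is a derivation of the commutative algebra $P$ and
$\delta(S)\subseteq P_l$, then $\delta(P_k)\subseteq P_{k+l}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $p\in P_k$ and $a_1,\dots,a_k\in S$, and let $b$ be a product of $l$ elements
of $S$ (omitted if $l=0$). Then
\[
 \delta(p)a_1\cdots a_kb
 =\delta(pa_1\cdots a_k)\,b-\sum_{i=1}^k pa_1\cdots(\delta(a_i)b)\cdots a_k .
\]
Since $pa_1\cdots a_k\in S$ and $\delta(S)b\subseteq S$, every summand on the
right lies in~$S$.
\end{proof}

\begin{theorem}[{\cite[Section 4]{KSO}}]
The algebra $\SGD\<X\>$ is the homogeneous component of weight $-1$ in
$\Pois\<d^\omega X\>$.
\end{theorem}

\begin{proof}
This component contains $X$ and is closed under both operations, so it
contains~$S$.

For the converse, apply Lemma~\ref{lem:shift} three times.
With $\delta=d$ and $l=1$ it gives $d^k(x)\in P_k$ for $x\in X$.
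With $\delta=\{a,\cdot\}$, $a\in S$, and $l=0$ it gives $\{S,P_k\}\subseteq P_k$
for all~$k$. So it applies to $\delta=\{\cdot,q\}$, $q\in P_l$, and gives
$\{P_k,P_l\}\subseteq P_{k+l}$.
Therefore a Lie monomial in $d^\omega X$ with $k$ derivations in total lies in
$P_k$. Its weight is $k-1$.

Products of Lie monomials span $P$. Hence the component of weight $-1$ is spanned
by products $u_1\cdots u_n$ with $u_i\in P_{k_i}$ and $k_1+\dots+k_n=n-1$.
We show by induction on $n$ that every product with these two properties lies
in~$S$. For $n=1$ this is the equality $P_0=S$. For $n>1$ there are indices with
$k_i=0$ and $k_j>0$. Then $u_iu_j\in P_{k_j-1}$, and merging these two factors
reduces $n$ by one.
\end{proof}

\end{document}
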